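\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Square classes and ranks of elliptic curves in Larsen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Larsen \cite{Lar} predicted that finitely many automorphisms never suffice to
cut an elliptic curve down to finite rank:

\begin{conjecture}
\label{larsen}
An elliptic curve over an infinite finitely generated field $K$ has infinite
rank over the fixed field of any finitely generated subgroup $G$ of the
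absolute Galois group of $K$.
\end{conjecture}

Over $\Q$, Heegner points give this for cyclic $G$ \cite{Im} and for curves
of analytic rank at most~1 \cite{CI}. Im and Larsen \cite{IL2} have now proved
the conjecture in characteristic~0. The purpose of this note is to give a short
proof of the following theorem of T.~and V.~Dokchitser (\cite{DD} Thm.~2),
in which we also allow $p=2$.

\begin{theorem}
\label{main1}
Suppose $E$ is an elliptic curve over $\Q$ and $G$ is a finitely generated
subgroup of $\Gal(\bar\Q/\Q)$. As $k$ runs over the number fields inside
$\bar\Q^G$, the analytic rank of $E/k$ is unbounded, and so is its
$p^\infty$-Selmer rank for each prime $p$.
\end{theorem}

The analytic rank is $\rk_{an}E/k=\ord_{s=1}L(E/k,s)$; we only use it for
fields over which the $L$-function is known to be entire. The $p^\infty$-Selmer
rank is at least the Mordell--Weil rank, so the Selmer assertion follows from
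Conjecture~\ref{larsen} for number fields. We give a new proof of this case
of the theorem of Im and Larsen as well:

\begin{theorem}
\label{main2}
Suppose $E$ is an elliptic curve over a number field $K$ and $G$ is a finitely
generated subgroup of $\Gal(\bar\Q/K)$. Then $E(\bar\Q^G)$ has infinite rank.
\end{theorem}

The proof of Theorem~\ref{main1} in \cite{DD} builds
$\F_p^r\rtimes C_2$-extensions by class field theory and computes root numbers
of their Artin twists. For Selmer ranks it invokes the $p$-parity theorem
over $\Q$ and a parity formula in dihedral extensions. The proof of
Theorem~\ref{main2} in \cite{IL2} takes traces of points supplied by the
Hales--Jewett theorem. To show that the traces have infinite rank, it uses a
freeness theorem for Mordell--Weil groups over infinite extensions (resting on
Serre's results on Galois images), the Chebotarev density theorem and the
Riemann hypothesis for curves. It does not treat analytic ranks.

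Our arguments need only square roots and weak approximation, the finiteness of
the group of square classes (Lemma~\ref{finite}), and the standard results
recalled below. For the analytic rank, we adjoin one square root at a time so
that the root number alternates. Alternating signs were used to force growth in
radical towers in \cite{Dok}, and we make the bad primes split as in \cite{DD};
the new step is a maximality argument that keeps the tower inside $\bar\Q^G$.
For Theorem~\ref{main2}, the construction of points (Lemma~\ref{points}) and
the use of one auxiliary prime for each linear polynomial come from \cite{IL1},
and the use of traces comes from \cite{IL2}. The new step is to make a prime
ramify in the field of definition of exactly one summand of the trace. This
replaces all three tools of \cite{IL2} listed above.

\medskip
\noindent
{\bf Standard results.}
Apart from textbook number theory, we quote the following.

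\begin{itemize}
\item[(A)]
{\em Modularity and quadratic base change.}
Let $E/\Q$ be an elliptic curve, and let $k\subset\R$ be obtained from $\Q$ by
finitely many successive quadratic extensions. Then $L(E/k,s)$ and its twists
by quadratic characters of $k$ are entire, and the functional equation gives
$$
  (-1)^{\rk_{an}E/k}=\prod\nolimits_v w(E/k_v).
$$
The local root number $w(E/k_v)=\pm1$ depends only on $E/k_v$. It is $+1$ at
primes of good reduction and $-1$ at Archimedean places.

\item[(B)]
{\em The Hales--Jewett theorem} \cite{HJ}.
Given a finite set $X$ and $r\ge1$, there is an $n$ such that every colouring
of $X^n$ with $r$ colours has a monochromatic line. A line is obtained by
letting a non-empty set of coordinates share a common value that runs
through $X$, the other coordinates being fixed.
\end{itemize}

\noindent
For (A), see \cite{BCDT,Car} for modularity, \cite{Lan} for base change,
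\cite{JL} for the functional equation and \cite{Roh} for the local signs.
(Each base change stays cuspidal: a real place splits in the quadratic
extension and the component there is a discrete series, so the representation
is not induced from that extension.) Base change plays the role that
Rankin--Selberg products play in \cite{DD}. We use (A) only for analytic ranks,
and (B) only for Theorem~\ref{main2}.

\medskip
\noindent
{\bf Notation.}
We regard $\bar\Q$ as a subfield of $\mathbb C$ and put $\Omega=\bar\Q^G$.
The {\em square classes\/} of a field $M$ are the elements of
$M^\times/M^{\times2}$. For a number field $k$ and $\alpha\in k^\times$, let
$\nu_k(\alpha)$ be the number of real places of $k$ at which $\alpha$ is
negative. Note that $\nu_k(\alpha\beta)\equiv\nu_k(\alpha)+\nu_k(\beta)\pmod 2$.

\section{Proof of Theorem \ref{main1}}

\begin{lemma}
\label{finite}
If $G$ is finitely generated, then every finite extension $M$ of $\Omega$ has
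finitely many square classes.
\end{lemma}

\begin{proof}
The group $\Gal(\bar\Q/M)$ is open in the closure of $G$, hence topologically
finitely generated. So it has finitely many continuous homomorphisms to
$\{\pm1\}$. By Kummer theory these correspond to the square classes of~$M$.
\end{proof}

The Selmer assertion is covered by Theorem~\ref{main2}, proved in
\S\ref{secMW}, so we consider the analytic rank. Adding complex conjugation to
the generators of $G$ can only shrink $\Omega$, so assume $\Omega\subset\R$.

Call a subfield $k\subset\Omega$ a {\em tower\/} if it is obtained from $\Q$ by
a finite, possibly empty, chain of quadratic extensions. With $N$ the conductor
of $E$, put
$$
  A_k=\{\alpha\in k^\times : \alpha\text{ is a square in $k_v$ for every prime }v\mid N\}.
$$

\begin{lemma}
\label{step}
Let $k$ be a tower, and suppose $\alpha\in A_k$ is a square in $\Omega$ but not
in $k$. Then $k'=k(\sqrt\alpha)$ is a tower, and
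$$
  \rk_{an}E/k'\ge\rk_{an}E/k,
  \qquad
  \rk_{an}E/k'\equiv\nu_k(\alpha)\pmod 2.
$$
\end{lemma}

\begin{proof}
Clearly $k'$ is a tower, so (A) applies to both fields. If $\chi$ is the
character of $k'/k$, then $L(E/k',s)=L(E/k,s)L(E/k,\chi,s)$ with both factors
entire. This gives the inequality.

For the parity, group the places of $k'$ by the place $v$ of $k$ below them.
A split $v$ contributes $w(E/k_v)^2=1$ to the sign. This covers all $v\mid N$,
all complex $v$, and all real $v$ where $\alpha>0$. The remaining finite places
have good reduction and contribute~$1$. Each real $v$ where $\alpha<0$ has a
single place above it, and contributes~$-1$.
\end{proof}

If $k\subset k'$ are towers, then $A_k\subset A_{k'}$. By Lemma~\ref{finite},
we can choose a tower $k_0$ for which the image of $A_{k_0}$ in
$\Omega^\times/\Omega^{\times2}$ has the largest possible order. Then $A_k$ has
this same image for every tower $k\supset k_0$. It is enough to show that every
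such $k$ lies in a tower of strictly larger analytic rank. We make the rank
even, and then odd.

Infinitely many rational primes are $1$ modulo $8N$ and unramified in $k$, so
two of them lie in the same square class of $\Omega$. Their product $d$ belongs
to $A_k$ and is a square in $\Omega$. It is not a square in $k$, as the two
primes ramify in $\Q(\sqrt d)$. Since $\nu_k(d)=0$, Lemma~\ref{step} shows that
the analytic rank over the tower $k'=k(\sqrt d)$ is even.

The field $k'$ has a real place, so weak approximation gives $\alpha\in A_{k'}$
with $\nu_{k'}(\alpha)=1$. As $A_k$ and $A_{k'}$ have the same image in
$\Omega^\times/\Omega^{\times2}$, there is a $\beta\in A_k$ such that
$\alpha\beta$ is a square in $\Omega$. Every real place of $k$ splits in $k'$,
because $d>0$, so $\nu_{k'}(\beta)=2\nu_k(\beta)$. Therefore
$\nu_{k'}(\alpha\beta)$ is odd, and in particular $\alpha\beta$ is not a square
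in $k'$. By Lemma~\ref{step}, the analytic rank over the tower
$k''=k'(\sqrt{\alpha\beta})$ is odd. It has not decreased at either step, so
$$
  \rk_{an}E/k''>\rk_{an}E/k'\ge\rk_{an}E/k,
$$
as required. \qed

\section{Proof of Theorem \ref{main2}}
\label{secMW}

Write $E$ as $y^2=g(x)$ with $g\in K[x]$ a monic cubic, and translate $x$ so
that $g(0)\ne0$. Then
$$
  f(u):=u^4g(1/u)=g(0)\prod_{i=1}^4(u-e_i),
$$
where the $e_i$ are $0$ and the reciprocals of the roots of $g$, and so are
distinct. Any $u\ne0$ gives a pair of opposite points
$\pm P_u=(1/u,\,\pm\sqrt{f(u)}/u^2)$ on~$E$. Let
$L=K(e_1,\dots,e_4,\sqrt{g(0)})$, a Galois extension of $K$, and let
$M=\Omega L$. Restriction embeds $\Gal(M/\Omega)$ in $\Gal(L/K)$.

\begin{lemma}[\cite{IL1} Prop.~2]
\label{points}
There are polynomials $\lambda_1,\dots,\lambda_m$ of degree $1$ over $L$ such
that, for all but finitely many $t\in L$, at least one of the numbers
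$f(\lambda_j(t))$ is a square in $M$.
\end{lemma}

\begin{proof}
Take $n$ as in (B), for $X=\{e_1,\dots,e_4\}$ and $r$ the number of square
classes of $M$, which is finite by Lemma~\ref{finite}. Exclude the finitely
many $t$ that are sums of $n$ elements of $X$, and colour
$(x_1,\dots,x_n)\in X^n$ by the square class of $t-x_1-\dots-x_n$ in $M$.
Choose a monochromatic line. Let $b\ge1$ be the number of its moving
coordinates and $a$ the sum of its fixed ones. The four numbers $t-a-be_i$ lie
in one square class, so
$$
  f\Bigl(\frac{t-a}{b}\Bigr)=\frac{g(0)}{b^4}\prod_{i=1}^4(t-a-be_i)
$$
is a square in $M$. Take for the $\lambda_j$ the polynomials $(t-a)/b$ attached
to the finitely many lines in $X^n$.
\end{proof}

Suppose that $E(\Omega)$ has finite rank. Then there is a number field
$F\supset L$ such that every $Q\in E(\Omega)$ has $hQ\in E(F)$ for some integer
$h\ge1$. Choose distinct primes $\fp_1,\dots,\fp_m$ of $K$, not dividing~2,
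that split completely in $F$, and a prime $\fP_j$ of $L$ above each $\fp_j$.
Consider the $t\in L$ such that, for every $j$, the number $f(\lambda_j(t))$
is non-zero and has
\begin{equation}
\tag{$*$}
\text{odd valuation at $\fP_j$, and even valuation at all other }\fP\mid\fp_j.
\end{equation}
As $f\circ\lambda_j$ has a simple zero in $L$, valuations of both parities
occur near that zero in each $L_\fP$. So we are imposing one non-empty open
condition at each of finitely many primes of $L$, and by weak approximation
there are infinitely many such~$t$.

By Northcott's theorem, $E$ has only finitely many torsion points of degree at
most~2 over $L$, so $P_u$ is torsion for only finitely many $u\in L^\times$.
Lemma~\ref{points} therefore lets us choose $t$ as above, and an index $j$,
such that for $u=\lambda_j(t)$ the point $P=P_u$ lies in $E(M)$ and has infinite
order. Put $z=f(u)$ and
$$
  Q=\sum_{\sigma\in\Gal(M/\Omega)}\sigma P\ \in E(\Omega).
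$$

The summand $\sigma P$ is defined over $L(\sqrt{\sigma z})$. If $\sigma\ne1$,
then $\sigma^{-1}\fP_j\ne\fP_j$ because $\fp_j$ splits completely in $L$, so
$\sigma z$ has even valuation at $\fP_j$ by $(*)$. Hence $\fP_j$ is unramified
in
$$
  F'=F\bigl(\sqrt{\sigma z}\,:\,\sigma\in\Gal(M/\Omega),\ \sigma\ne1\bigr).
$$
But $z$ has odd valuation at $\fP_j$, so $\sqrt z\notin F'$. Take
$\tau\in\Gal(\bar\Q/F')$ with $\tau\sqrt z=-\sqrt z$. It sends $P$ to $-P$ and
fixes every other summand of $Q$, whence
$$
  Q-\tau Q=2P.
$$
Choose $h\ge1$ with $hQ\in E(F)$. Then $\tau$ fixes $hQ$, so $2hP=0$.
This contradicts the choice of $P$, and completes the proofs of both
theorems. \qed

\begin{thebibliography}{99}

\bibitem{BCDT}
C. Breuil, B. Conrad, F. Diamond, R. Taylor,
On the modularity of elliptic curves over $\Q$: wild 3-adic exercises,
J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem{Car}
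H. Carayol,
Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de
Hilbert, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.

\bibitem{CI}
S. Choi, B.-H. Im,
Larsen's conjecture for elliptic curves over $\Q$ with analytic rank at
most~1, arXiv:2502.18761.

\bibitem{DD}
T. Dokchitser, V. Dokchitser,
A note on Larsen's conjecture and ranks of elliptic curves, arXiv:0803.1122.

\bibitem{Dok}
V. Dokchitser,
Root numbers of non-abelian twists of elliptic curves,
Proc. London Math. Soc. 91 (2005), 300--324.

\bibitem{HJ}
A. W. Hales, R. I. Jewett,
Regularity and positional games,
Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem{Im}
B.-H. Im,
Heegner points and Mordell--Weil groups of elliptic curves over large fields,
arXiv:math/0411534.

\bibitem{IL1}
B.-H. Im, M. Larsen,
Some applications of the Hales--Jewett theorem to field arithmetic,
arXiv:1202.1185.

\bibitem{IL2}
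B.-H. Im, M. Larsen,
Virtual freeness for abelian varieties over boundedly generated fields
(also circulated as: Elliptic curves and finitely generated Galois groups),
arXiv:2510.00750.

\bibitem{JL}
H. Jacquet, R. P. Langlands,
Automorphic forms on GL(2), Lecture Notes in Math. 114, Springer, 1970.

\bibitem{Lan}
R. P. Langlands,
Base change for GL(2), Ann. of Math. Studies 96, Princeton Univ. Press, 1980.

\bibitem{Lar}
M. Larsen,
Rank of elliptic curves over almost separably closed fields,
Bull. London Math. Soc. 35 (2003), 817--820.

\bibitem{Roh}
D. E. Rohrlich,
Galois theory, elliptic curves, and root numbers,
Compositio Math. 100 (1996), 311--349.

\end{thebibliography}

\end{document}
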